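# A short proof of the lent particle formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouleau's lent particle formula computes the gradient of a Poisson functional by adding a point, differentiating with respect to it, and removing it. The published proof first constructs the Dirichlet form through its generator and Friedrichs' extension, and then extends the formula to the whole domain. We obtain the closed form and the formula from a single argument. It uses Mecke's identity and one elementary lemma: the gradient on the base space is closable for almost everywhere convergence.

## 1. Known results and what is new

Bouleau [1] announced the theorem with an outline of the construction. The reference proof is that of Bouleau and Denis [2, Theorem 17], followed in the accounts [3, 4]. It has five stages:

1. Derive an integration by parts formula from the Laplace functional.
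2. Write down a candidate generator $A_0$ on exponential functionals and prove that it is symmetric.
3. Use a gradient to prove that $A_0$ is well defined.
4. Take the Friedrichs extension of $A_0$.
5. Extend the formula to the resulting form domain.

For $A_0$ to take values in $L^2$, that proof adds a "bottom core hypothesis" (BC), absent from [1]. It requires enough test functions $f$ with $\gamma[f]\in L^2$.

Other constructions of the form, by products or by semigroups, are reviewed in the introduction of [2]. Using infinite products, Bouleau [6] gave a much shorter proof when the form acts only on i.i.d. marks attached to the points. That setting excludes, for example, $H^1(\mathbb R^d)$ with Lebesgue intensity.

**What is new is the proof.** We drop stages 1, 2 and 4. The computation that gives the formula also shows that the gradient is well defined and closable. No chaos expansion, product structure, topology or auxiliary form replaces the dropped stages. The proof works under the hypotheses of [1], without (BC) and without assuming $1\in\mathbf d_{loc}$. It also shows that the intermediate space $\underline{\mathbb D}$, defined as a completion, is a space of functions. I have not been able to consult the monograph [5], so I claim no priority for removing (BC).

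**Borrowed ideas.** On test functions, identities of this type go back to Albeverio, Kondratiev and Röckner [8] and to Privault [9]. Mecke-type identities were used in [10, 11, 12] to reduce closability on configuration space to closability of weighted forms on the base. Apart from the constants it allows, our Lemma is a special case of the fact underlying extended Dirichlet spaces [14, 15]. We prove it directly by a cutoff, and we use none of these results.

## 2. Setting

### The base space

As in [1], $(X,\mathcal X,\nu)$ is $\sigma$-finite, singletons are measurable, and $\nu$ is diffuse. It carries a local Dirichlet form $\frac12\int\gamma[u]\,d\nu$, with domain $\mathbf d$ dense in $L^2(\nu)$ and generator $a$.

We are given a probability space $(R,\mathcal R,\rho)$ and a linear gradient $\flat:\mathbf d\to L^2(\nu\times\rho)$ such that
$$\int |u^\flat|^2d\rho=\gamma[u],\qquad \int u^\flat d\rho=0 .$$
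It satisfies the chain rule: if $u_1,\dots,u_k\in\mathbf d$ are real and $\Phi$ is $C^1$ and Lipschitz with $\Phi(0)=0$, then $\Phi(u)\in\mathbf d$ and $\Phi(u)^\flat=\sum_j\partial_j\Phi(u)\,u_j^\flat$.

Since the form is closed, $\flat$ is a closed operator. We complexify all spaces. As in [1], constants have gradient zero: $(u+c)^\flat=u^\flat$ on $\mathbf d+\mathbb C$. The Lemma below, applied to a constant sequence, shows that this is consistent.

### Adding and removing a point

Let $N$ be the Poisson measure of intensity $\nu$ on the configuration space $(\Omega,\mathcal A,\mathbb P)$, and put $\tilde N=N-\nu$. Mecke's identity [13, Theorem 4.1] states that for measurable $K\ge0$,
$$\mathbb E\int K(\omega,x)\,N(dx)=\mathbb E\int K(\omega+\delta_x,x)\,\nu(dx).\tag{1}$$

We regard $\mathbb P_N=\mathbb P(d\omega)\,\omega(dx)$ as a measure on $\{(\omega,x):\omega\{x\}\ge1\}$, with the trace $\sigma$-field. The map $T(\omega,x)=(\omega+\delta_x,x)$ is a bijection from $\Omega\times X$ onto this set. Both $T$ and $T^{-1}$ are measurable, because $(\omega\pm\delta_x)(B)=\omega(B)\pm1_B(x)$. By (1), $T$ carries $\mathbb P\times\nu$ to $\mathbb P_N$. Put
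$$\varepsilon^+K=K\circ T,\qquad \varepsilon^-K=K\circ T^{-1},$$
leaving any variable $r\in R$ untouched. Write $L^2_0$ for the square-integrable functions whose $\rho$-integral vanishes. Then $\varepsilon^-$ is an isometry from $L^2_0(\mathbb P\times\nu\times\rho)$ onto $L^2_0(\mathbb P_N\times\rho)$.

Fix $\xi>0$ with $N(\xi)\in L^2(\mathbb P)$; in particular $\xi\in L^1(\nu)$. Let $\mu=\mathbb P\times\xi\nu$. For $F\in L^2(\mathbb P)$, (1) gives
$$\|\varepsilon^+F\|_{L^1(\mu)}=\mathbb E\big[|F|\,N(\xi)\big]\le\|N(\xi)\|_2\,\|F\|_2 .\tag{2}$$
In particular, $\varepsilon^+$ respects equivalence classes.

### Marks

As in [1, 2], the points come enumerated, $N=\sum_n\delta_{x_n}$. We set $N\odot\rho=\sum_n\delta_{(x_n,r_n)}$, where the $r_n$ are i.i.d. with law $\rho$ under an auxiliary probability $\hat{\mathbb P}$. (If the enumeration exists only on the probability space where $N$ is constructed, use that space as the first factor in $\mathbb P\times\hat{\mathbb P}$.)

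For $K\in L^2_0(\mathbb P_N\times\rho)$ put
$$JK=\int K\,d(N\odot\rho)=\sum_nK(\omega,x_n,r_n).$$
For almost every $\omega$ the terms are independent and centred under $\hat{\mathbb P}$, hence orthogonal. By Pythagoras' theorem the series converges in $L^2(\mathbb P\times\hat{\mathbb P})$, and
$$\hat{\mathbb E}|JK|^2=\iint|K|^2\,d\rho\,dN\qquad\mathbb P\text{-a.s.}\tag{3}$$
Thus $J$ is an isometry too.

### Test functionals

Let $\mathbf h$ be the space of real functions in $\mathcal D(a)\cap L^1(\nu)$. Write $e_f=e^{i\tilde N(f)}$, and let $\mathcal D_0$ be the complex span of $\{e_f:f\in\mathbf h\}$. For $F=\sum_p\lambda_pe_{f_p}$, the gradient and energy of [1] are
$$F^\sharp=\sum_pi\lambda_pe_{f_p}J(f_p^\flat),\qquad
\mathcal E[F]=\tfrac12\,\mathbb E\sum_{p,q}\lambda_p\bar\lambda_q\,e_{f_p-f_q}N(\gamma[f_p,f_q]).\tag{4}$$
Polarizing (3) gives $\mathcal E[F]=\frac12\|F^\sharp\|_2^2$.

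For $H\in\mathcal D_0\otimes(\mathbf d+\mathbb C)$, let $\flat$ act on the variable $x$, and put $\gamma[H]=\int|H^\flat|^2d\rho$. Let $\underline{\mathbb D}$ be the completion of this space for the norm
$$\begin{aligned}\|H\|_{\underline{\mathbb D}}&=\Big(\mathbb E\int\varepsilon^-\gamma[H]\,dN\Big)^{1/2}+\mathbb E\int(\varepsilon^-|H|)\,\xi\,dN\\&=\|H^\flat\|_{L^2(\mathbb P\times\nu\times\rho)}+\|H\|_{L^1(\mu)} .\end{aligned}$$
The two expressions agree by (1). The operator $\flat$ extends continuously to a map $\underline{\mathbb D}\to L^2_0(\mathbb P\times\nu\times\rho)$, and $\gamma$ extends with it. Let $\underline{\mathbb D}_0$ be the closure of $\mathcal D_0\otimes\mathbf d$ in $\underline{\mathbb D}$.

## 3. The theorem

**Theorem.**

**(a)** *The natural map $\underline{\mathbb D}\to L^1(\mu)$ is injective, so $\underline{\mathbb D}$ is a space of functions.*

**(b)** *The operator $\sharp$ and the form $\mathcal E$ are well defined on $\mathcal D_0$ and closable in $L^2(\mathbb P)$. Let $\mathbb D$ be the common domain of their closures, with the graph norm. For every $F\in\mathbb D$,*
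$$F^\sharp=\int\varepsilon^-\big((\varepsilon^+F)^\flat\big)\,d(N\odot\rho),$$
*and each map in the decomposition*
$$\mathbb D\xrightarrow{\ \varepsilon^+\ }\underline{\mathbb D}\xrightarrow{\ \varepsilon^-\circ\,\flat\ }L^2_0(\mathbb P_N\times\rho)\xrightarrow{\ d(N\odot\rho)\ }L^2(\mathbb P\times\hat{\mathbb P})$$
*is continuous. Moreover, $F\mapsto\varepsilon^+F-F$ maps $\mathbb D$ continuously into $\underline{\mathbb D}_0$.*

**(c)** *The form $(\mathcal E,\mathbb D)$ is a local Dirichlet form, and $\sharp$ satisfies the chain rule. The form has a carré du champ, given for all $F\in\mathbb D$ by*
$$\Gamma[F]=\hat{\mathbb E}|F^\sharp|^2=\int\varepsilon^-\gamma[\varepsilon^+F]\,dN .$$

This is the theorem of [1, §3], together with the construction it presupposes. In [1] the removal of the particle is understood as part of the integration against $N$ (see step 4° in §4 there). The explicit symbol $\varepsilon^-$ was introduced in [2]. Section 5 compares the conventions in detail.

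## 4. Proof

By (2), convergence of $F_n$ in $L^2(\mathbb P)$ gives almost everywhere convergence of $\varepsilon^+F_n(\omega,\cdot)$ along a subsequence. It need not give convergence in $L^2(\nu)$, so closedness of $\flat$ does not apply directly. The following lemma bridges this gap.

**Lemma.** *Let $v_n=u_n+c_n$ with $u_n\in\mathbf d$ and $c_n\in\mathbb C$. If $v_n\to0$ $\nu$-a.e. and $u_n^\flat\to w$ in $L^2(\nu\times\rho)$, then $w=0$.*

*Proof.* Taking real and imaginary parts, we may assume everything is real. Fix a real $h\in\mathbf d$ and put $g_n=\sin h\,\sin v_n$. The chain rule for $(s,t)\mapsto\sin s\,\sin(t+c_n)$ gives $g_n\in\mathbf d$ and
$$g_n^\flat=(\cos h\,\sin v_n)\,h^\flat+(\sin h\,\cos v_n)\,u_n^\flat .$$
Since $|g_n|\le|h|$, dominated convergence gives $g_n\to0$ in $L^2(\nu)$. Together with $u_n^\flat\to w$, it also gives $g_n^\flat\to w\sin h$ in $L^2(\nu\times\rho)$. As $\flat$ is closed, $w\sin h=0$.

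By density of $\mathbf d$ and passage to an a.e. convergent subsequence, this holds for every real $h\in L^2(\nu)$. Take $h=\min(\xi,1)$, for which $\sin h>0$. ∎

### Proof of (a)

Let $H_n\in\mathcal D_0\otimes(\mathbf d+\mathbb C)$ satisfy $H_n\to0$ in $L^1(\mu)$ and $H_n^\flat\to W$ in $L^2(\mathbb P\times\nu\times\rho)$. We must show that $W=0$. By Fubini's theorem, there is a subsequence along which, for almost every $\omega$,
$$H_n(\omega,\cdot)\to0\ \ \nu\text{-a.e.},\qquad H_n(\omega,\cdot)^\flat\to W(\omega,\cdot)\ \text{ in }L^2(\nu\times\rho).$$
The Lemma gives $W(\omega,\cdot)=0$. ∎

### Proof of (b)

For $H\in\underline{\mathbb D}$ put $\Lambda H=J\varepsilon^-(H^\flat)$. Since $\varepsilon^-$ and $J$ are isometries, the last two maps of the decomposition are continuous, and $\|\Lambda H\|_2=\|H^\flat\|_2$.

For $f\in\mathbf h$ we have $\varepsilon^+e_f=e_f\otimes e^{if}$, with $e^{if}-1\in\mathbf d$. Hence
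$$(\varepsilon^+e_f)^\flat=i\,e_f\,e^{if}f^\flat=\varepsilon^+(i\,e_f\,f^\flat).$$
Applying $J\varepsilon^-$ and taking linear combinations gives
$$F^\sharp=\Lambda\varepsilon^+F\qquad(F\in\mathcal D_0).$$
The right side depends only on the class of $F$, so the expressions (4) do too. With (2), we also get
$$\|\varepsilon^+F\|_{\underline{\mathbb D}}\le\|F^\sharp\|_2+\|N(\xi)\|_2\,\|F\|_2 .\tag{5}$$

Now let $F_n\in\mathcal D_0$, with $F_n\to F$ in $L^2(\mathbb P)$ and $F_n^\sharp\to Z$ in $L^2(\mathbb P\times\hat{\mathbb P})$. The sequence $\varepsilon^+F_n$ is Cauchy in $\underline{\mathbb D}$ by (5), and it tends to $\varepsilon^+F$ in $L^1(\mu)$ by (2). By (a), $\varepsilon^+F$ belongs to $\underline{\mathbb D}$ and is the limit there. Therefore
$$Z=\Lambda\varepsilon^+F .$$
For $F=0$ this says $Z=0$, which is closability. For general $F$ it is the lent particle formula on $\mathbb D$. Inequality (5) passes to the limit, so $\varepsilon^+:\mathbb D\to\underline{\mathbb D}$ is continuous.

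Finally, for $F\in\mathcal D_0$ we have $\varepsilon^+F-F\in\mathcal D_0\otimes\mathbf d$ and $\|F\otimes1\|_{\underline{\mathbb D}}\le\nu(\xi)\|F\|_2$. The last assertion follows by continuity. ∎

### Proof of (c)

Part (b) and (3) give
$$\hat{\mathbb E}|F^\sharp|^2=\int\varepsilon^-\gamma[\varepsilon^+F]\,dN\qquad(F\in\mathbb D).$$
What remains is the standard check that $\mathcal E$ is a local Dirichlet form with this carré du champ.

*Density.* Let $g\in L^1\cap L^2(\nu)$ be real. The functions $\alpha(\alpha-a)^{-1}g$ lie in $\mathbf h$, because symmetric sub-Markov operators contract $L^1$. They tend to $g$ in $L^2(\nu)$ as $\alpha\to\infty$. Since
$$\|e_f-e_g\|_2\le\|\tilde N(f-g)\|_2=\|f-g\|_2,$$
the $L^2$-closure of $\mathcal D_0$ contains $e_g$. It therefore contains every $\exp(i\sum_{j\le k}t_jN(B_j))$ with $\nu(B_j)<\infty$. These are total in $L^2(\mathbb P)$, by uniqueness of Fourier transforms and because such variables $N(B)$ generate $\mathcal A$.

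*Chain rule.* Let $F=(F_1,\dots,F_k)$ have real components in $\mathbb D$, and let $\Phi$ be $C^1$ and Lipschitz. We claim that
$$\Phi(F)\in\mathbb D,\qquad\Phi(F)^\sharp=\sum_j\partial_j\Phi(F)\,F_j^\sharp.\tag{6}$$
Since $e_fe_g=e_{f+g}$ and $\bar e_f=e_{-f}$, formula (4) shows that $\sharp$ is a derivation on the algebra $\mathcal D_0$ and commutes with conjugation. So for real $F\in\mathcal D_0^k$, (6) holds for polynomials. Such an $F$ is bounded. Approximating $\Phi$ by polynomials in $C^1$ on a cube containing its range gives (6), because $\sharp$ is closed.

For general $F$, choose real $F^n\in\mathcal D_0^k$ tending to $F$ in $\mathbb D^k$ and almost surely. Then $\Phi(F^n)\to\Phi(F)$ in $L^2$. The right sides of (6) converge in $L^2$, since the $\partial_j\Phi$ are bounded and continuous. Closedness gives (6) again.

*The axioms* (see [7, Chapter I]). Let $F,G\in\mathbb D$ be real, and let $\varphi,\psi$ be $C^1$ and Lipschitz. By (6):

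- If $|\varphi'|\le1$, then $\mathcal E[\varphi(F)]\le\mathcal E[F]$. So the closed, densely defined form $\mathcal E$ is a Dirichlet form.
- If $\varphi'\psi'=0$, then $\mathcal E[\varphi(F),\psi(F)]=0$. So it is local.
- If $F$ and $G$ are bounded, the product rule gives
$$2\mathcal E[FG,F]-\mathcal E[G,F^2]=\mathbb E\big[G\,\hat{\mathbb E}(F^\sharp)^2\big].$$

The last identity is the definition of the carré du champ, so $\Gamma[F]=\hat{\mathbb E}|F^\sharp|^2$ for bounded real $F$. These are dense among the real elements of $\mathbb D$, and $F\mapsto\hat{\mathbb E}|F^\sharp|^2$ is continuous from $\mathbb D$ to $L^1(\mathbb P)$. The equality therefore holds for all real $F\in\mathbb D$, and for complex $F$ by Hermitian extension. ∎

## 5. Comparison with the original formulation

These remarks are not used in the proof.

**The domain is Bouleau's.** In [1], $\mathbb D$ is introduced as the form domain of the Friedrichs extension of
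$$A_0e_f=e_f\big(i\tilde N(af)-\tfrac12N(\gamma[f])\big).$$
By definition, this is the domain of the closure of the form $-\mathbb E[A_0F\,\bar F]$ on $\mathcal D_0$. That form is (4), as the following computation confirms.

Let $f,g\in\mathbf h$ and $k=f-g$. By (1), $\mathbb E[e_kN(v)]=\mathbb E[e_k]\int e^{ik}v\,d\nu$ for $v\in L^1(\nu)$. Hence $\mathbb E[e_k\tilde N(v)]=\mathbb E[e_k]\int(e^{ik}-1)v\,d\nu$ for $v\in L^2(\nu)$. Since $\int(e^{ik}-1)\,af\,d\nu=-\frac i2\int e^{ik}\gamma[k,f]\,d\nu$, we get
$$-\mathbb E[A_0e_f\,\bar e_g]=\tfrac12\mathbb E\big[e_kN(\gamma[f]-\gamma[k,f])\big]=\tfrac12\mathbb E\big[e_{f-g}N(\gamma[f,g])\big].$$

The proof in Section 4 also applies to any subspace of $\mathbf h$ for which $\mathcal D_0$ is dense. It therefore covers the smaller test class of [2].

**The operators $\varepsilon^\pm$.** Bouleau's $\varepsilon^+$ leaves $\omega$ unchanged when $x$ is already one of its points. As $\nu$ is diffuse, it agrees with ours $\mathbb P\times\nu$-a.e. The particle must be removed before integrating against $N$, whether or not $\varepsilon^-$ is written. Otherwise $(\varepsilon^+e_f)^\flat=ie_fe^{if}f^\flat$ would contribute a spurious factor $e^{if}$.

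**Constants.** The note [1] writes $\varepsilon^+F\in L^\infty(\mathbb P)\otimes\mathbf d$ for $F\in\mathcal D_0$, and so counts constants as elements of $\mathbf d$. This is why we use $\mathbf d+\mathbb C$. The later accounts [3, 4] subtract $F$ instead, and part (b) gives both versions.

One might ask for $\varepsilon^+F\in\underline{\mathbb D}_0$ for all $F\in\mathbb D$. Taking $F=1$, this requires $1\in\underline{\mathbb D}_0$. In that case, multiplying by elements of $\mathcal D_0$ gives $\underline{\mathbb D}_0=\underline{\mathbb D}$. So the Theorem also proves this stricter reading whenever it is true. It is false for $\mathbf d=H^1(\mathbb R^3)$, where Sobolev's inequality forbids $u_n\to1$ a.e. with $\|\nabla u_n\|_2\to0$.

**The gradient is computed at fixed $\omega$.** Let $H\in\underline{\mathbb D}$. By the subsequence argument in (a), for almost every $\omega$ there are $v_n\in\mathbf d+\mathbb C$ with $v_n\to H(\omega,\cdot)$ a.e. and $v_n^\flat\to H^\flat(\omega,\cdot)$ in $L^2(\nu\times\rho)$. By the Lemma, this determines $H^\flat(\omega,\cdot)$ from $H(\omega,\cdot)$ alone. It is the ordinary gradient whenever $H(\omega,\cdot)\in\mathbf d+\mathbb C$.
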